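\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\U}{\mathfrak U}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}

\begin{document}
\title{The sharp Marcinkiewicz theorem for noncommutative maximal functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the constant in the Marcinkiewicz theorem for noncommutative maximal functions and positive linear maps. For all $1\le p_0<p<p_1\le\infty$ it is computed within a factor $3$, with exact asymptotics at both endpoints: the exponent $2$ of earlier estimates becomes $1+1/p$. Under a weak Orlicz type hypothesis we obtain the best constant itself. We also find the precise cost of a maximal function independent of $p$ and describe the distribution functions that can be guaranteed for it. As an application, the $d$-parameter strong maximal function has optimal weak type $L\log^{2(d-1)}L$, as conjectured for $d=2$ by Conde-Alonso, Gonz\'alez-P\'erez and Parcet.

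\smallskip
\noindent\textbf{Keywords.} noncommutative integration, maximal inequalities, weak type inequalities, best constants.

\smallskip
\noindent\textbf{2020 Mathematics Subject Classification.} 46L51, 46L52, 46B70.
\end{abstract}
\maketitle

\section{Introduction}

For a classical maximal function $\sup_n|S_nf|$, one goes from weak type to strong type estimates by integrating the distribution function. For operators, the two kinds of estimates concern different objects. Weak type inequalities, which go back to Cuculescu \cite{Cuc} and Yeadon \cite{Y}, produce projections. Strong type inequalities, in the sense of Pisier \cite{P} and Junge \cite{J}, ask for a common upper bound. Junge and Xu \cite{JX} discovered that for positive maps one can still pass from the former to the latter, at a higher cost than for functions. The aim of this paper is to compute that cost.

We first fix the terminology. Let $(\M,\tau)$ and $(\N,\tau)$ be von Neumann algebras with normal semifinite faithful traces. A \emph{positive family} is a sequence $S=(S_n)$ of positive linear maps from a subspace of $L_0(\M)$ to $L_0(\N)$. For $x\ge0$, a \emph{majorant} of $S(x)$ is an element $z\in L_0(\N)$ with $S_n(x)\le z$ for all $n$. We put
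$$\|S(x)\|_{p,\max}=\inf\{\|z\|_p : z \text{ is a majorant of } S(x)\}.$$
For $p\ge1$ this is the norm of $(S_n(x))$ in $L_p(\N;\ell_\infty)$. Non-positive $x$ are treated in Remark \ref{rk:general}.

\begin{defi}
The family $S$ has weak type $(p,p)$ with constant $C$ if, for all $x\in L_p(\M)^+$ and $s>0$, there is a projection $e\in\N$ with $\tau(1-e)\le(C\|x\|_p/s)^p$ and $eS_n(x)e\le s$ for all $n$. For $p=\infty$ we require $\|S_n(x)\|\le C\|x\|$.
\end{defi}

Let $0<p_0<p<p_1\le\infty$ and $1/p=(1-\theta)/p_0+\theta/p_1$. Denote by $K(p_0,p,p_1)$ the least $K$ such that
$$\|S(x)\|_{p,\max}\le K\,C_0^{1-\theta}C_1^\theta\,\|x\|_p$$
for all $\M$, $\N$, all $x\in L_p(\M)^+$ and all positive families on $L_{p_0}(\M)+L_{p_1}(\M)$ of weak types $(p_i,p_i)$ with constants $C_i$. The following is known from \cite{JX,D,CR}; see also \cite{BCO}. The second assertion is due to Cadilhac and Ricard \cite{CR}.

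\begin{thm}[Junge, Xu, Dirksen, Cadilhac, Ricard]\label{thm:old}
Let $p_0\ge1$ and $\alpha=(1/p_0-1/p)^{-1}+(1/p-1/p_1)^{-1}$. Then $K(p_0,p,p_1)\le C\alpha^2$ with $C$ absolute. With $(\alpha\ln\alpha)^2$ in place of $\alpha^2$, the majorant can be chosen independently of $p$.
\end{thm}

The order $\alpha^2$ is optimal when $p\to p_0=1$, by \cite{JXb}. It turns out that it is too large at every other endpoint. Set
$$\beta=\frac{p+1}{p-p_0}+\frac{p+1}{p_1-p}=\frac{p+1}{p^2}\,\alpha>1 .$$

\begin{thm}\label{thm:K}
For all $0<p_0<p<p_1\le\infty$,
$$p_0^{1/p}\,\beta^{1+1/p}\le K(p_0,p,p_1)\le\frac{p^{1/p}}{\theta^\theta(1-\theta)^{1-\theta}}\,\beta^{1+1/p}.$$
In particular $\beta^{1+1/p}\le K(p_0,p,p_1)\le3\beta^{1+1/p}$ when $p_0\ge1$. Moreover, for fixed $p_0$ and $p_1$, we have $K(p_0,p,p_1)\sim p^{1/p}\beta^{1+1/p}$ as $p\to p_0$ and as $p\to p_1$.
\end{thm}

For instance, $K(1,p,\infty)\sim4(p-1)^{-2}$ as $p\to1$, while $K(2,p,\infty)\sim 3\sqrt6\,(p-2)^{-3/2}$ as $p\to2$. We do not know the exact value of $K(p_0,p,p_1)$ at a given $p$. We do obtain the exact constant when the two hypotheses are merged into a single one, as follows. A \emph{gauge} is a non-decreasing function $\Psi:[0,\infty)\to[0,\infty)$ with $\Psi(0)=\Psi(0^+)=0$ and $\Psi(\infty):=\lim_{v\to\infty}\Psi(v)=\infty$.

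\begin{defi}
The family $S$ has weak type $\Psi$ if every $y\in L_0(\M)^+$ with $\tau(\Psi(y))<\infty$ lies in its domain, and for each such $y$ there is a projection $e\in\N$ with
$$\tau(1-e)\le\tau(\Psi(y)),\qquad eS_n(y)e\le1\quad\text{for all }n.$$
\end{defi}

\begin{thm}\label{thm:exact}
Let $\Psi$ be a convex gauge and $0<p<\infty$. The least $K\in(0,\infty]$ such that $\|S(x)\|_{p,\max}\le K\|x\|_p$ for all positive families of weak type $\Psi$ and all $x\ge0$ is
$$K=I_p(\Psi)^{1+1/p},\qquad\text{where}\quad I_p(\Psi)=\int_0^\infty\Big(\frac{\Psi'(v)}{v^{2p}}\Big)^{\frac1{p+1}}dv .$$
\end{thm}

The closest earlier result is due to Gonz\'alez-P\'erez, Parcet and P\'erez Garc\'ia \cite[Theorem A]{GPP}. Their bound is essentially the $\ell_{1/2}$ quasi-norm of $(2^{-k}\Psi(2^k)^{1/p})_k$. They also noticed that the $\ell_{p/(p+1)}$ quasi-norm suffices when $x$ is a projection. Our formula is a continuous version of this smaller quantity, and it holds for every $x$.

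Next we settle the question of a majorant independent of $p$. For $(p_0,p_1)=(1,\infty)$, it was shown in \cite{CR} that some unbounded loss is necessary for general families and that a loss $(\ln\alpha)^2$ is sufficient.

\begin{thm}\label{thm:single}
Let $1\le p_0<p_1\le\infty$ and let $w:[1,\infty)\to[1,\infty)$ be non-decreasing. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item $\Sigma:=\sum_{k\ge0}1/w(2^k)<\infty$.
\item There is $C$ with the following property. If $S$ has weak types $(p_i,p_i)$ with constants $C_i$ and $x\in\bigcup_{p_0<p<p_1}L_p(\M)^+$, then $S(x)$ has a majorant $z$ such that
$$\|z\|_p\le C\,C_0^{1-\theta}C_1^\theta\,\beta^{1+1/p}w(\beta)\,\|x\|_p\qquad\text{for all }p\in(p_0,p_1).$$
\end{enumerate}
One can take $C=64\Sigma$. When $(p_0,p_1)=(1,\infty)$, condition {\rm(i)} is already necessary if {\rm(ii)} is only required for martingales in matrix algebras.
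\end{thm}

Thus a loss $\ln\beta\,(\ln\ln\beta)^{1+\eps}$, for large $\beta$, is possible if and only if $\eps>0$.

All these results come from one construction. The proofs in \cite{D,CR,GPP} apply the weak type hypothesis to projections and add up the resulting majorants; Remark \ref{rk:restricted} shows that this cannot beat the exponent $2$. We apply the hypothesis to suitable functions of $x$, and our majorant is the \emph{inverse of a weighted sum} of the projections obtained. Linearity of the maps is used in an essential way, so we do not cover the subadditive maps allowed in \cite{JX,D,CR}.

Section \ref{sec:int} contains the construction, the upper estimates and the extremal families. In Section \ref{sec:dist} we prove that the construction is optimal for every $x$ at the level of distribution functions (Theorem \ref{thm:dist}), and we complete the proof of Theorem \ref{thm:single}. We end with the strong maximal function (Corollary \ref{cor:strong}).

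\section{Preliminaries}

\subsection{Noncommutative integration}

We refer to \cite{FK} for the algebra $L_0(\M)$ of $\tau$-measurable operators and for the spaces $L_p(\M)$. For $z\ge0$ we write $\lambda_s(z)=\tau(1_{(s,\infty)}(z))$. We use the following standard facts.
\begin{itemize}
\item Multiplication is continuous, and $L_0^+$ is closed, for the measure topology.
\item If $0\le z\le z'$, then $\lambda_s(z)\le\lambda_s(z')$ for all $s$. Hence $\tau(g(z))\le\tau(g(z'))$ for continuous non-decreasing $g$ with $g(0)=0$.
\item Inversion reverses the order on invertible elements of $L_0^+$.
\item A decreasing sequence in $L_0^+$ has an infimum in $L_0^+$ \cite[Proposition 1.1]{DDP}.
\end{itemize}

Let $x\in L_0(\M)^+$. For a Borel function $g:(0,\infty)\to[0,\infty]$, $\tau(g(x))$ denotes the integral of $g$ against the measure $A\mapsto\tau(1_A(x))$ on $(0,\infty)$. The operator $g(x)$ is always taken to be $0$ on $\ker x$. If $\Psi$ is a gauge and $\tau(\Psi(g(x)))<\infty$, then $g(x)\in L_0(\M)$.

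A \emph{subpartition} is a countable family of Borel functions $\sigma_j:(0,\infty)\to[0,1]$ with $\sum_j\sigma_j\le1$. We write $x/\sigma_j(x)$ for $g(x)$ with $g(s)=s/\sigma_j(s)\in(0,\infty]$.

\subsection{From two weak types to one gauge}

Let $\Psi_{p_0,p_1}(v)=v^{p_0}$ for $v>1$ and $\Psi_{p_0,p_1}(v)=v^{p_1}$ for $v\le1$, the latter being $0$ if $p_1=\infty$.

\begin{lemma}\label{lem:merge}
Let $S$ have weak types $(p_i,p_i)$ with constants $C_i>0$, and let $0<a<1$. Define $A,\kappa>0$ by $A\kappa^{1/p_0}=C_0/a$ and $A\kappa^{1/p_1}=C_1/(1-a)$. Then $S/A$ has weak type $\Psi_{p_0,p_1}$ when $\N$ is given the trace $\tau/\kappa$.
\end{lemma}

\begin{proof}
Write $y=y_0+y_1$ with $y_0=y1_{(1,\infty)}(y)$. Apply the two hypotheses to $y_0$ at level $aA$ and to $y_1$ at level $(1-a)A$. We get projections $e_i$ with $\tau(1-e_i)\le\kappa\,\tau(\Psi_{p_0,p_1}(y_i))$, where $e_1=1$ if $p_1=\infty$. Take $e=e_0\wedge e_1$.
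\end{proof}

Undoing this normalization multiplies the $L_p$ norm of a majorant by
\begin{equation}\label{eq:scale}
A\kappa^{1/p}=a^{-(1-\theta)}(1-a)^{-\theta}\,C_0^{1-\theta}C_1^\theta .
\end{equation}

If $p_0=1$, $p_1=\infty$ and $C_0=C_1=1$, the splitting $y=(y-c)_++\min(y,c)$ shows in the same way that $S$ has weak type $(v-c)_+/(1-c)$ for each $0<c<1$. In particular it has weak type
$$\Psi_*(v)=(2v-1)_+ .$$
By \cite{Cuc}, this applies to the conditional expectations of a filtration.

\section{Sharp interpolation for positive maps}\label{sec:int}

\subsection{Majorization and inversion}

With constant weights $\sigma_j$, the first lemma is the diagonal estimate of \cite[Lemma 3.1]{CR}. What we need is that the weights may depend on $x$ and be placed inside the positive map. This is a form of Ando's inequality for parallel sums under positive maps \cite{A}, for which we give a direct proof.

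\begin{lemma}\label{lem:CS}
Let $x\in L_0(\M)^+$ and let $(\sigma_j)_{j\in J}$ be a finite subpartition. Let $T$ be a positive linear map into $L_0(\N)$ whose domain contains the operators $x/\sigma_j(x)$ and $x1_A(x)$, $A$ Borel. If $b_j\in\N$ and $b=\sum_jb_j$, then
$$b^*T(x)b\le\sum_{j\in J}b_j^*\,T\big(x/\sigma_j(x)\big)\,b_j .$$
\end{lemma}

\begin{proof}
For $Y\in L_0(\N)^+$ and numbers $c_j>0$,
\begin{equation}\label{eq:CS}
\Big(\sum_jc_j\Big)\sum_j\frac{b_j^*Yb_j}{c_j}-b^*Yb=\frac12\sum_{i,j}c_ic_j\Big(\frac{b_i}{c_i}-\frac{b_j}{c_j}\Big)^*Y\Big(\frac{b_i}{c_i}-\frac{b_j}{c_j}\Big)\ge0 .
\end{equation}
Given $\eps>0$, split $(0,\infty)$ into finitely many nonempty Borel sets $A$, with constants $c_{A,j}>0$ such that $\sigma_j\le c_{A,j}\le\sigma_j+\eps$ on $A$. Then
$$\sum_jc_{A,j}\le1+|J|\eps\qquad\text{and}\qquad\sum_Ac_{A,j}^{-1}\,x1_A(x)\le x/\sigma_j(x).$$
Apply \eqref{eq:CS} to $Y=T(x1_A(x))$ with $c_j=c_{A,j}$, and sum over $A$. As $T$ is linear and positive, we get the claim up to the factor $1+|J|\eps$. Let $\eps\to0$.
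\end{proof}

\begin{lemma}\label{lem:main}
Let $S$ have weak type $\Psi$, let $x\in L_0(\M)^+$ and let $(\sigma_j)_{j\in\bZ}$ be a subpartition. Let $a_j>0$, $j\in\bZ$, satisfy $\sum_{j\ge0}a_j<\infty$. Assume that
$$t_j:=\tau\big(\Psi(a_jx/\sigma_j(x))\big)\in[0,\infty]$$
tends to $0$ as $j\to+\infty$. Then $x$ is in the domain of $S$, and $S(x)$ has a majorant $z$ with the following properties.
\begin{enumerate}[\rm(i)]
\item $\lambda_{1/a_j}(z)\le t_j$ for all $j\in\bZ$.
\item Suppose that $a_j$ is the length of $\Omega_j=(\rho^{-j-1},\rho^{-j}]$ for some $\rho>1$, and set $t(u)=t_j$ for $u\in \Omega_j$. Then $\tau(z^p)\le p\int_0^\infty t(u)u^{-p-1}du$ for all $p>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $t_j<\infty$, then $x/\sigma_j(x)$ is in the domain of $S$, and so is each $x1_A(x)$ because $\sigma_j\le1$. For such $j$ choose a projection $e_j$ with
$$\tau(1-e_j)\le t_j,\qquad a_j\,e_jS_n\big(x/\sigma_j(x)\big)e_j\le e_j\quad\text{for all }n.$$
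If $t_j=\infty$, put $e_j=0$. Lemma \ref{lem:CS} with $b_j=a_je_j$ gives $WS_n(x)W\le W$ for every finite sum $W=\sum_{j\in J}a_je_j$. Passing to the norm limit,
\begin{equation}\label{eq:W}
W_kS_n(x)W_k\le W_k,\qquad\text{where}\quad W_k=\sum_{j\ge k}a_je_j .
\end{equation}
For $j\ge k$ we have $W_k\ge a_je_j$, so $1_{[0,a_j)}(W_k)\wedge e_j=0$. Hence $\tau(1_{[0,a_j)}(W_k))\le t_j$. As $t_j\to0$, the operator $W_k$ is injective and $z_k=W_k^{-1}$ is $\tau$-measurable, with $\lambda_{1/a_j}(z_k)\le t_j$ for $j\ge k$.

Multiplying \eqref{eq:W} by $z_k$ on both sides gives $S_n(x)\le z_k$. The $z_k$ decrease as $k\to-\infty$. Their infimum $z$ is a majorant of $S(x)$ and satisfies (i).

For (ii), put $e(v)=e_j$ on $\Omega_j$. Fix $u>0$ and $k$ with $\rho^{-k}\ge u$. Then
$$W_k\ge\int_0^ue(v)\,dv=u-B,\qquad\text{where}\quad B=\int_0^u(1-e(v))\,dv\ge0 .$$
Compressing $u-W_k\le B$ by the support of $(u-W_k)_+$ yields $\tau((u-W_k)_+)\le\tau(B)$. So the non-decreasing function $g_u(s)=(u-1/s)_+$ satisfies
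$$\tau(g_u(z))\le\tau(g_u(z_k))\le\tau(B)\le\int_0^ut(v)\,dv .$$
Since $s^p=p(p+1)\int_0^\infty g_u(s)u^{-p-2}du$, Fubini's theorem gives (ii).
\end{proof}

\subsection{The upper estimates}

When $\N$ is commutative, the next proposition holds with $F(u)=u$. In general it suffices to enlarge $F$ until $1/F$ becomes integrable.

\begin{prop}\label{prop:F}
Let $S$ have weak type $\Psi$ and let $\rho>1$. Let $F:(0,\infty)\to(0,\infty)$ be non-decreasing with $\int_0^\infty du/F(u)\le1$, and set
$$M_p=\Big(p\int_0^\infty\Psi(F(u))\,\frac{du}{u^{p+1}}\Big)^{1/p}.$$
Let $x\ge0$, and assume that $M_p$ and $\|x\|_p$ are both finite for some $p\in(0,\infty)$. Then $S(x)$ has a majorant $z$ such that $\|z\|_p\le\rho M_p\|x\|_p$ for all such $p$.
\end{prop}

\begin{proof}
Take $\Omega_j$ and $a_j$ as in Lemma \ref{lem:main}(ii), and let
$$\sigma_j(s)=\frac{a_js}{F(\rho^{-j}s)}\le\int_{\Omega_j}\frac{s\,du}{F(us)} .$$
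This is a subpartition, and $t_j=\tau(\Psi(F(\rho^{-j}x)))$. Thus $t(u)\le\tau(\Psi(F(\rho ux)))$, and a change of variable gives
$$p\int_0^\infty t(u)\,u^{-p-1}du\le\rho^pM_p^p\|x\|_p^p .$$
Finiteness for one $p$ forces $t_j\to0$ as $j\to+\infty$, so Lemma \ref{lem:main} applies.
\end{proof}

It remains to choose $F$.

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:exact}]
Assume that $I=I_p(\Psi)<\infty$, and let $\Psi'$ be the right derivative. The function $U(v)=I^{-1}(v^2\Psi'(v))^{1/(p+1)}$ is non-decreasing, with limits $0$ at $0$ and $\infty$ at $\infty$. Put $F(u)=\sup\{v:U(v)<u\}$. Up to a null set of pairs $(u,v)$, we have $v<F(u)$ if and only if $U(v)<u$. By Fubini's theorem,
$$\int_0^\infty\frac{du}{F(u)}=\iint_{v>F(u)}\frac{dv}{v^2}\,du=\int_0^\infty\frac{U(v)}{v^2}\,dv=1,
\qquad M_p^p=\int_{\Psi'>0}\frac{\Psi'(v)}{U(v)^p}\,dv=I^{p+1}.$$
Apply Proposition \ref{prop:F} and let $\rho\to1$.
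\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:K}]
Let $\Psi=\Psi_{p_0,p_1}$ and
$$F(u)=(\beta u)^{\frac{p+1}{p_0+1}}\ \text{ if }\beta u>1,\qquad F(u)=(\beta u)^{\frac{p+1}{p_1+1}}\ \text{ if }\beta u\le1 .$$
Then
$$\int_0^\infty\frac{du}{F(u)}=\frac1\beta\Big(\frac{p_0+1}{p-p_0}+\frac{p_1+1}{p_1-p}\Big)=1,$$
where the last fraction is $1$ if $p_1=\infty$. Also $\Psi(F(u))u^{-p-1}\le\beta^{p+1}/F(u)$, so $M_p^p\le p\beta^{p+1}$. Conclude with Proposition \ref{prop:F}, letting $\rho\to1$, and with Lemma \ref{lem:merge} and \eqref{eq:scale} for $a=1-\theta$. The factor $3$ comes from $p^{1/p}\theta^{-\theta}(1-\theta)^{-(1-\theta)}\le2e^{1/e}<3$.
\end{proof}

\begin{proof}[Proof of {\rm(i)$\Rightarrow$(ii)} in Theorem \ref{thm:single}]
For $k\ge0$ set
$$\eps_k=2^{-k-2},\qquad G_k(v)=\max(v^{1+\eps_k},v^{1-\eps_k}),\qquad B_k=2^{k+3}w(2^k)\Sigma,$$
and define $F$ by $1/F(u)=\sum_k1/G_k(B_ku)$. Since $\int_0^\infty dv/G_k(v)=2^{k+3}$, we have $\int_0^\infty du/F(u)=1$. In particular $F$ is positive. It is non-decreasing and does not depend on $p$.

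Given $p$, choose $k$ with $2^k\le\beta<2^{k+1}$, so that $\eps_k\beta\le1/2$. Both $p_0/(p-p_0)$ and $p_1/(p_1-p)$ are at most $\beta$. Hence $\eps_kp_0\le(p-p_0)/2$ and $\eps_kp_1\le(p_1-p)/2$. As $F(u)\le G_k(B_ku)$, we get for $\Psi=\Psi_{p_0,p_1}$
$$M_p^p\le B_k^p\Big(\frac p{p-p_0(1+\eps_k)}+\frac p{p_1(1-\eps_k)-p}\Big)\le2\beta B_k^p,$$
the second term being absent if $p_1=\infty$. So $M_p\le16\,\Sigma\,\beta^{1+1/p}w(\beta)$. Apply Proposition \ref{prop:F} with $\rho=2$ and Lemma \ref{lem:merge} with $a=1/2$.
\end{proof}

\begin{rk}\label{rk:general}
For arbitrary $x$, write $x=\sum_{k=0}^3i^kx_k$ with $x_k\ge0$ and $\sum_kx_k=y:=|\mathrm{Re}\,x|+|\mathrm{Im}\,x|$. If $z$ is a majorant of $S(y)$, polar decomposition gives $S_n(x_k)^{1/2}=c_{n,k}z^{1/2}$ with $\sum_kc_{n,k}^*c_{n,k}\le1$. Then $S_n(x)=z^{1/2}u_nz^{1/2}$ with the contractions $u_n=\sum_ki^kc_{n,k}^*c_{n,k}$. Since $\|y\|_p\le2\|x\|_p$ for $p\ge1$, our upper bounds give factorizations as in \cite{CR} for all $x$, with an extra factor $2$.
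\end{rk}

\begin{rk}
Theorem \ref{thm:exact} with $\Psi(v)=(v-c)_+/(1-c)$ and $c=1-1/p$ gives
$$K(1,p,\infty)\le\frac{p\,(p+1)^{1+1/p}}{(p-1)^2}.$$
\end{rk}

\subsection{Constructing extremal families}\label{sec:ext}

The following families are finite-dimensional variants of the example in \cite[Section 3.4]{CR}. Fix a gauge $\Psi$, numbers $0<v_0<\dots<v_{L+1}$ and $\kappa>0$. For $1\le i\le L$ set
$$n_i=\Big\lfloor\frac{\Psi(v_i)-\Psi(v_{i-1})}\kappa\Big\rfloor,\qquad\gamma_i=\frac1{v_i}-\frac1{v_{i+1}} .$$
Let $H=\bigoplus_i\bC^{n_i}$ and give $\B(H)$ the trace $\kappa\Tr$. Let $q_i$ be the projection onto the $i$-th summand, $Q_i=q_1+\dots+q_i$ and $Q_0=0$. Let $X$ be the finite set of all vectors whose coordinates in the $i$-th summand are $\pm(\gamma_i/n_i)^{1/2}$, for each $i$ with $n_i>0$. Then
\begin{equation}\label{eq:Delta}
\Delta:=\frac1{|X|}\sum_{\xi\in X}\xi\xi^*=\sum_{n_i>0}\frac{\gamma_i}{n_i}\,q_i .
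\end{equation}

\begin{lemma}\label{lem:test}
For any $\M$, the maps $T_\xi:L_0(\M)\to L_0(\M\otimes\B(H))$, $y\mapsto y\otimes\xi\xi^*$, $\xi\in X$, form a positive family $T$ of weak type $\Psi$.
\end{lemma}

\begin{proof}
Let $R_0,\dots,R_L$ be the spectral projections of $y\ge0$ for the intervals $[0,v_1)$, $[v_1,v_2),\dots,[v_L,\infty)$. Put $e=\sum_iR_i\otimes(1-Q_i)$. Since $\kappa\Tr Q_i\le\Psi(v_i)$, we have $\tau(1-e)\le\tau(\Psi(y))$. For $i<L$ we have $yR_i\le v_{i+1}$ and $\|(1-Q_i)\xi\|^2\le1/v_{i+1}$, while $Q_L=1$. Hence $eT_\xi(y)e\le1$.
\end{proof}

\begin{prop}\label{prop:lower}
Let $\Psi$ be a locally absolutely continuous gauge, and let $\M=\bC$ with $\tau(1)=1$. The supremum of $\|T(1)\|_{p,\max}$ over the above families is at least $I_p(\Psi)^{1+1/p}$.
\end{prop}

\begin{proof}
Let $z$ be a majorant of $T(1)$. Then $z\ge\Delta$ is invertible, and $z\ge\xi\xi^*$ means that $\langle z^{-1}\xi,\xi\rangle\le1$. Averaging over $X$ gives $\Tr(z^{-1}\Delta)\le1$. H\"older's inequality for $\Delta^{1/2}=z^{1/2}\cdot z^{-1/2}\Delta^{1/2}$ then gives $\Tr z^p\ge(\Tr\Delta^{p/(p+1)})^{p+1}$. By \eqref{eq:Delta},
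$$\|z\|_p\ge\Big(\sum_{i=1}^L(\kappa n_i)^{\frac1{p+1}}\gamma_i^{\frac p{p+1}}\Big)^{1+1/p}.$$
Take $v_i=v_0\rho^i$, so that $\gamma_i=\rho^{-1}\int_{v_{i-1}}^{v_i}v^{-2}dv$. As $\kappa\to0$ we have $\kappa n_i\to\int_{v_{i-1}}^{v_i}\Psi'$. By H\"older's inequality, the limit of the sum is at least
$$\rho^{-\frac p{p+1}}\int_{v_0}^{v_L}\big(\Psi'(v)v^{-2p}\big)^{\frac1{p+1}}dv .$$
Let $v_0\to0$, $v_L\to\infty$ and $\rho\to1$.
\end{proof}

\begin{proof}[End of the proofs of Theorems \ref{thm:exact} and \ref{thm:K}]
Theorem \ref{thm:exact} follows from Lemma \ref{lem:test} and Proposition \ref{prop:lower}. For Theorem \ref{thm:K}, take
\begin{equation}\label{eq:Psi}
\Psi(v)=\min(v^{p_0},v^{p_1})\ \text{ if }p_1<\infty,\qquad\Psi(v)=(v^{p_0}-1)_+\ \text{ if }p_1=\infty .
\end{equation}
On $\M=\bC$, weak type $\Psi$ implies both weak types $(p_i,p_i)$ with constant $1$. Hence $K(p_0,p,p_1)\ge I_p(\Psi)^{1+1/p}$, and
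$$I_p(\Psi)=p_0^{\frac1{p+1}}\,\frac{p+1}{p-p_0}+p_1^{\frac1{p+1}}\,\frac{p+1}{p_1-p}\ \ge\ p_0^{\frac1{p+1}}\beta,$$
the second term being $0$ if $p_1=\infty$. At each endpoint we have $I_p(\Psi)^{1+1/p}\sim p^{1/p}\beta^{1+1/p}$ and $\theta^\theta(1-\theta)^{1-\theta}\to1$, which gives the asymptotics.
\end{proof}

\begin{rk}\label{rk:restricted}
If the weak type inequalities are assumed only for projections, the exponent $2$ is optimal as $p\to p_0$ even when $p_0>1$. Indeed, on $\M=L_\infty(0,1)$ let
$$\phi_\eps(y)=\frac1{p_0}\int_\eps^1y(s)s^{1/p_0-1}ds .$$
Then $\phi_\eps(1_A)\le|A|^{1/p_0}\le|A|^{1/p_1}$. So if $T$ is one of the families just used, $T\circ\phi_\eps$ satisfies both weak type inequalities on projections with constant $1$. As $\eps\to0$, the norm of $\phi_\eps$ on $L_p$ tends to a quantity of order $(p-p_0)^{-(1-1/p)}$. Multiplying by $\beta^{1+1/p}$ gives the order $(p-p_0)^{-2}$.
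\end{rk}

\section{Beyond $L_p$: distribution functions}\label{sec:dist}

\subsection{Which majorants can be guaranteed}

When $\N$ is commutative, weak type $\Psi$ says that the maximal function $z$ satisfies $\lambda_{2^j}(z)\le\tau(\Psi(2^{-j}x))$ for all $j$. In general, $x$ has to be replaced by $x/\sigma_j(x)$ for a subpartition $(\sigma_j)$, and nothing better is possible. For martingales, a distributional estimate of a different kind, for the dual Doob inequality and in the sense of submajorization, was obtained in \cite{JSWZ}.

\begin{thm}\label{thm:dist}
Let $\Psi$ be a gauge and let $x\in L_0(\M)^+$ satisfy $\lambda_s(x)<\infty$ for all $s>0$. Let $D_j\in[0,\infty]$, $j\in\bZ$, tend to $0$ as $j\to+\infty$.
\begin{enumerate}[\rm(a)]
\item Suppose that some subpartition satisfies $\tau\big(\Psi(2^{-j}x/\sigma_j(x))\big)\le D_j$ for all $j$. Then, for every positive family $S$ of weak type $\Psi$, $S(x)$ has a majorant $z$ with $\lambda_{2^j}(z)\le D_j$ for all $j$.
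\item Conversely, if the conclusion of {\rm(a)} holds, then some subpartition satisfies
\begin{equation}\label{eq:conv}
\tau\Big(\Psi\Big(\frac{2^{-j}x}{160\,\sigma_j(x)}\Big)\Big)\le2D_j\qquad\text{for all }j.
\end{equation}
For $\Psi=\Psi_*$, it is enough to assume that conclusion for the martingales $(\E_n(x\otimes P))_n$ in the algebras $\M\otimes M_N$, with $P$ a rank one projection.
\end{enumerate}
\end{thm}

Part (a) is Lemma \ref{lem:main}(i) with $a_j=2^{-j}$. For (b) we use two sequences of models. Each model consists of a finite-dimensional space $H_N$, a trace $\kappa_N\Tr$ on $\B(H_N)$ and a finite set $X_N\subset H_N$. We write $\Delta_N$ for the average of $\xi\xi^*$ over $X_N$.

\smallskip
\emph{The general model.} For any gauge $\Psi$, use Section \ref{sec:ext} with $v_i=2^{i-N}$, $L=2N$ and $\kappa_N=N^{-2}$.

\smallskip
\emph{The martingale model.} For $\Psi=\Psi_*$, let $H_N=\bC^N$ with canonical basis $(\delta_k)$, let $\kappa_N=1$, and let $X_N$ consist of the vectors $\xi_n=N^{-1/2}(\delta_1+\dots+\delta_n)$, $1\le n\le N$. Let $\E_n$ be the conditional expectation of $M_N$ onto $M_n\oplus\ell_\infty^{N-n}$; this is the filtration behind the lower bounds of \cite{JXb}. For $P=\xi_N\xi_N^*$ we have $\E_n(P)\ge\xi_n\xi_n^*$. So a majorant of $((\mathrm{id}\otimes\E_n)(x\otimes P))_n$ dominates every $x\otimes\xi_n\xi_n^*$. After reversing the order of the basis, $N^2\Delta_N$ is the matrix $(\min(k,l))_{k,l\le N}$, whose spectrum is classical. The $k$-th largest eigenvalue of $\Delta_N$ is
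\begin{equation}\label{eq:eig}
\Big(2N\sin\frac{(2k-1)\pi}{4N+2}\Big)^{-2}\ge\frac1{\pi^2k^2}.
\end{equation}

Fix a free ultrafilter $\U$ on the integers $N\ge1$. Limits along $\U$ are taken in $[0,\infty]$.

\begin{lemma}\label{lem:tail}
In either model, let $h_N\in\B(H_N)$ with $0\le h_N\le1$. Set $g=\lim_\U\Tr(\Delta_Nh_N)$ and $t=\lim_\U\kappa_N\Tr(1-h_N)$. Then $\Psi(1/(40g))\le2t$.
\end{lemma}

\begin{proof}
We may assume that $g$ and $t$ are finite. In the general model, fix $l\in\bZ$ with $\Psi(2^l)>2t$ and let $i=l+N$. As $N\to\infty$ we have $\kappa_N\Tr Q_i\to\Psi(2^l)$. The $\gamma_i$ decrease and $\gamma_i=2^{-l-1}$, so $\Delta_N\ge2^{-l-1}Q_i/\Tr Q_i$ by \eqref{eq:Delta}. Since $\Tr(Q_ih_N)\ge\Tr Q_i-\Tr(1-h_N)$, we get
$$g\ge2^{-l-1}\big(1-t/\Psi(2^l)\big)>2^{-l-2}.$$
Such an $l$ exists, so $g>0$. Now choose $l$ with $2^l\le1/(4g)<2^{l+1}$. By what precedes, $\Psi(2^l)\le2t$. Hence $\Psi(1/(8g))\le2t$.

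In the martingale model, \eqref{eq:eig} gives in the same way $g\ge(n-t)/(\pi n)^2$ for every $n\geq1$. With $n=\lfloor2t\rfloor+1$ we find $g\ge1/(20(2t+1))$, which is the claim for $\Psi_*$.
\end{proof}

The next proposition, together with Lemma \ref{lem:test}, proves Theorem \ref{thm:dist}(b).

\begin{prop}\label{prop:conv}
Let $x$ be as in Theorem \ref{thm:dist}. In either model, suppose that $z_N\in L_0(\M\otimes\B(H_N))$ satisfies $z_N\ge x\otimes\xi\xi^*$ for all $\xi\in X_N$. Then some subpartition satisfies \eqref{eq:conv} with $D_j=\lim_\U\lambda_{2^j}(z_N)$.
\end{prop}

\begin{proof}
Let $r_m=1_{(2^{m-1},2^m]}(x)$, which has finite trace. We only consider those $m$ with $r_m\ne0$. Fix $N$ and put $e_j=1_{[0,2^j]}(z_N)$. Define $h_{j,m}\in\B(H_N)$ by
$$\kappa_N\Tr(bh_{j,m})=\tau\big((r_m\otimes b)e_j\big)/\tau(r_m),\qquad b\in\B(H_N).$$
Then $0\le h_{j,m}\le1$. Let $g^N_{j,m}=\Tr(\Delta_Nh_{j,m})$ and $t^N_{j,m}=\kappa_N\Tr(1-h_{j,m})$. As the $r_m$ are orthogonal,
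\begin{equation}\label{eq:t}
\sum_m\tau(r_m)\,t^N_{j,m}\le\tau(1-e_j)=\lambda_{2^j}(z_N).
\end{equation}

For a finite set $J\subset\bZ$, the operator $W=\sum_{j\in J}2^{-j-1}e_j$ is a function of $z_N$ with $Wz_N\le1$. Hence, for $\xi\in X_N$,
$$2^{m-1}\,W^{1/2}(r_m\otimes\xi\xi^*)W^{1/2}\le1 .$$
The support of the left-hand side has trace at most $\kappa_N\tau(r_m)$. Taking traces and averaging over $\xi$, we obtain
\begin{equation}\label{eq:g}
\sum_{j}2^{m-j-2}g^N_{j,m}\le1 .
\end{equation}

Let $g_{j,m}$ and $t_{j,m}$ be the limits along $\U$. Inequalities \eqref{eq:t} and \eqref{eq:g} pass to the limit, as one sees on finite partial sums. Set $\sigma_j=2^{m-j-2}g_{j,m}$ on $(2^{m-1},2^m]$ when $r_m\neq0$, and $\sigma_j=0$ elsewhere. This is a subpartition by \eqref{eq:g}. For $s\in(2^{m-1},2^m]$, Lemma \ref{lem:tail} gives
$$\Psi\Big(\frac{2^{-j}s}{160\,\sigma_j(s)}\Big)\le\Psi\Big(\frac1{40g_{j,m}}\Big)\le2t_{j,m}.$$
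Now \eqref{eq:conv} follows from \eqref{eq:t}.
\end{proof}

\begin{proof}[Proof of {\rm(ii)$\Rightarrow$(i)} in Theorem \ref{thm:single}]
Take $\M=\bC$ and $x=1$. Use the general model with the gauge \eqref{eq:Psi}, or the martingale model for the last assertion of the theorem. Let $z_N$ be the majorants given by (ii), and let $(\sigma_j)$ be given by Proposition \ref{prop:conv}. Put $s_i=\sigma_{-i}(1)$, so that $\sum_is_i\le1$. Implicit constants below are independent of $i$, $k$ and of $p$ close to $p_0$.

In all cases $\Psi(v)\ge v^{p_0}/2$ for large $v$. So \eqref{eq:conv} gives $(2^i/s_i)^{p_0}\lesssim D_{-i}$ for $i$ larger than some $i_0$. Since $\sum_j2^{jp}\lambda_{2^j}(z_N)\le2\|z_N\|_p^p$, we obtain
$$\sum_{i>i_0}2^{-i(p-p_0)}s_i^{-p_0}\lesssim\beta^{p+1}w(\beta)^p .$$
For large $k$, choose $p$ close to $p_0$ with $\beta=2^k$. Then $p-p_0\lesssim2^{-k}$. Keep only the terms with $2^k\le i<2^{k+1}$, and let $m_k$ be the sum of the corresponding $s_i$. On this range $2^{-i(p-p_0)}\gtrsim1$, so by convexity
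$$2^{k(p_0+1)}m_k^{-p_0}\lesssim2^{k(p+1)}w(2^k)^p .$$
If $w(2^k)\le2^k$, this gives $m_k^{-p_0}\lesssim4^{k(p-p_0)}w(2^k)^{p_0}\lesssim w(2^k)^{p_0}$. In every case, therefore, $1/w(2^k)\lesssim m_k+2^{-k}$, and the right-hand side is summable.
\end{proof}

\subsection{The strong maximal function}

Conde-Alonso, Gonz\'alez-P\'erez and Parcet \cite{CGP} proved that the tensor product of two filtrations has weak type $L\log^{2+\eps}L$ for every $\eps>0$. They conjectured that $L\log^2L$ is the optimal weak type. It was shown in \cite{GPP} that no gauge which is $o(v\ln^2v)$ can work, and the removal of $\eps$ was left open there. We prove both halves for any number of parameters. The main step is a modular form of Hu's $L\log^2L$ inequality \cite{H}. Let
$$\Phi_k(v)=v(1+\ln v)^{2k}\,1_{(1,\infty)}(v).$$

\begin{cor}\label{cor:strong}
Let $S^1,\dots,S^d$ be positive families mapping $(L_1+L_\infty)(\M)$ into itself, each of weak types $(1,1)$ and $(\infty,\infty)$ with constant $1$. Then the family $(S^d_{n_d}\cdots S^1_{n_1})_{n_1,\dots,n_d}$ has weak type $v\mapsto C\Phi_{d-1}(Cv)$, where $C$ depends only on $d$.

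Conversely, if all tensor products of $d$ filtrations of matrix algebras have weak type $\Psi$, then $\Psi(v)\ge c\,v(\ln v)^{2(d-1)}$ for all large $v$, where $c>0$ depends only on $d$.
\end{cor}

\begin{proof}
We claim that if $S$ has weak type $\Psi_*$, $k\ge0$, and $x\ge0$ satisfies $\tau(\Phi_{k+1}(x))<\infty$, then $S(x)$ has a majorant $z$ with
\begin{equation}\label{eq:modular}
\tau(\Phi_k(z/16))\lesssim_k\tau(\Phi_{k+1}(x)).
\end{equation}
Let $\ell(s)=\lceil\log_2s\rceil$ for $s>1$ and $\ell(s)=0$ for $s\le1$. Put $\sigma_j=0$ for $j<0$, and
$$\sigma_j(s)=\frac1{4\ell(s)}\ \text{ if }0\le j<2\ell(s),\qquad\sigma_j(s)=\frac{2^{-j/2}}8\ \text{ if }j\ge2\ell(s).$$
This is a subpartition. Take $a_j=2^{-j-4}$. For $j\ge2\ell(s)$ we have $2a_js/\sigma_j(s)=2^{-j/2}s\le1$, so $\Psi_*(a_js/\sigma_j(s))=0$. For $0\le j<2\ell(s)$ this quantity is at most $2^{-j}s\,\ell(s)$. Lemma \ref{lem:main}(i) thus gives a majorant with
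$$\lambda_{2^j}(z/16)\le2^{-j}\,\tau\big(x\,\ell(x)1_{\{2\ell>j\}}(x)\big),\qquad j\ge0 .$$
Consequently
$$\tau(\Phi_k(z/16))\le\sum_{j\ge0}\Phi_k(2^{j+1})\,\lambda_{2^j}(z/16)\lesssim_k\tau\big(x\,\ell(x)^{2k+2}\big),$$
which proves \eqref{eq:modular}.

The first assertion holds for $d=1$ because $\Psi_*(v)\le\Phi_0(2v)$. For $d\geq2$, apply \eqref{eq:modular} with $k=d-2$ to $S^1$ and a suitable multiple of $x$. After rescaling we get a majorant $z\in(L_1+L_\infty)(\M)$ of $S^1(x)$, and
$$S^d_{n_d}\cdots S^1_{n_1}(x)\le S^d_{n_d}\cdots S^2_{n_2}(z).$$
The induction hypothesis, applied to $z$, finishes the proof.

For the converse, let $R(n)$ be the number of $d$-tuples of positive integers with product at most $n$. It is classical that $R(n)\gtrsim_d n(\ln n)^{d-1}$. Take the $d$-th tensor power of the martingale model with $N=n$. Weak type $\Psi$ at $y=vP^{\otimes d}$ gives a projection $e$ with $\Tr(1-e)\le\Psi(v)$ and $v\|e(\xi_{n_1}\otimes\dots\otimes\xi_{n_d})\|^2\le1$ for all $n_1,\dots,n_d$. Averaging, $\Tr(\Delta_N^{\otimes d}e)\le1/v$. By \eqref{eq:eig}, $\Delta_N^{\otimes d}$ has at least $R(n)$ eigenvalues that are at least $\pi^{-2d}n^{-2}$. Hence
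$$\frac{R(n)-\Psi(v)}{\pi^{2d}n^2}\le\frac1v .$$
Choose $n=\lfloor c'v(\ln v)^{d-1}\rfloor$ with $c'>0$ small enough, depending on $d$. For large $v$ we have $\pi^{2d}n^2/v\le R(n)/2$, and so $\Psi(v)\ge R(n)/2\gtrsim_d v(\ln v)^{2(d-1)}$.
\end{proof}

\end{document}
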